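\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{assA}{Assumption (A)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}

\begin{document}
\title[Riesz means and polynomial potentials]{Riesz means for Schr\"odinger operators with polynomial potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$, where $V$ is a nonnegative polynomial on $\R^n$ and $n\geq2$. By a theorem of Hebisch, the Riesz means of $H$ of order $\delta>n/2$ are uniformly bounded on $L^1$. For the Laplacian and the harmonic oscillator the critical index is $(n-1)/2$. We prove that the critical index is $(n-1)/2$, and that a Mihlin--H\"ormander theorem holds with $L^2$ smoothness of order $s>n/2$, under a condition on the sublevel sets of $V$. The condition holds for an open dense set of potentials of each degree and for all sums of squares of quadratic polynomials. We also prove that the conclusion is false for arbitrary polynomials: there are polynomial potentials in the plane with critical index strictly larger than $1/2$.
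\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a nonconstant, nonnegative polynomial on $\R^n$, and let $H$ be the selfadjoint realization of $-\Delta+V$ on $L^2(\R^n)$. The Riesz means of $H$ of order $\delta>0$ are the operators $(1-H/\lambda)_+^\delta$, $\lambda>0$. The \emph{critical index} $\delta(V)$ is the infimum of the $\delta$ for which
\begin{equation}\label{eq:riesz}
\sup_{\lambda>0}\|(1-H/\lambda)_+^\delta\|_{L^1\to L^1}<\infty .
\end{equation}
The study of \eqref{eq:riesz} for polynomial potentials goes back to Hulanicki and Jenkins \cite{HJ1,HJ2}, who obtained it for large $\delta$, for a class of such potentials, by transference from nilpotent groups. Hebisch \cite{He1} proved that, for any nonnegative potential, $F(\sqrt H)$ is of weak type $(1,1)$ provided
\[
\|F\|_{MW_2^s}=\sup_{t>0}\|F(t\,\cdot)\,\chi_0\|_{W_2^s}<\infty
\]
for some $s>(n+1)/2$. Here $W_2^s$ is the $L^2$ Sobolev space and $0\neq\chi_0\in C_c^\infty(0,\infty)$. The corresponding bound for Riesz means is $\delta(V)\leq n/2$ (see also \cite{DOS}). Comparison with the Laplacian gives $\delta(V)\geq(n-1)/2$.

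This leaves a gap of half a derivative. For $V=|x|^2$ the gap was closed by Thangavelu: the critical index is $1/6$ if $n=1$ and has the Euclidean value $(n-1)/2$ if $n\geq2$ (see \cite{Th}). Later sharp results for growing potentials, such as \cite{CHS,LR,SST}, also concern operators whose eigenfunctions are classical special functions. It is natural to ask whether $\delta(V)=(n-1)/2$ for every polynomial potential once $n\geq2$.

The purpose of this paper is to show that this is true for most polynomials, but not for all of them.

We call $V$ \emph{semi-elliptic} if there are positive integers $m_1,\dots,m_n$ such that $V$ contains only monomials $x^\alpha$ with $\sum\alpha_i/m_i\leq1$, and the part of $V$ with $\sum\alpha_i/m_i=1$ is positive away from the origin. This includes all potentials with positive definite leading form, which are open and dense among the nonnegative polynomials of a given degree.

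\begin{thm}\label{thm:examples}
Let $n\geq2$, and suppose that $V$ is semi-elliptic, or is a sum of squares of real polynomials of degree at most $2$. Then \eqref{eq:riesz} holds if and only if $\delta>(n-1)/2$. Moreover, if $F$ is continuous on $(0,\infty)$ and $\|F\|_{MW_2^s}<\infty$ for some $s>n/2$, then $F(\sqrt H)$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$. For sums of squares, the bounds are independent of $V$.
\end{thm}

The second class contains potentials with unbounded sublevel sets, such as $x_1^2x_2^2$ and the Yang--Mills matrix potentials $\sum_{i<j}\|[X_i,X_j]\|^2$ considered by Simon \cite{Si}. The next result shows that the restriction on the degree cannot be dropped.

\begin{thm}\label{thm:counter}
Let $0<\delta<49/96$. If $k$ is a sufficiently large integer, then \eqref{eq:riesz} fails for the potential
\[
V_k(x_1,x_2)=(x_1^{32k}x_2-x_1^{22k})^2
\]
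on $\R^2$. In particular, $\delta(V_k)>1/2$ for all large $k$.
\end{thm}

We are not aware of an earlier determination of $\delta(V)$ for a polynomial of degree greater than $2$ in dimension $n\geq2$, or of an earlier polynomial example with $\delta(V)>(n-1)/2$ in these dimensions. We do not compute $\delta(V_k)$ exactly, and our counterexample is two-dimensional: whether there are similar ones for $n\geq3$ is left open.

The proof of Theorem~\ref{thm:examples} balances two effects. If the classically allowed region has width $\rho$ near a point, then the spectral measure at that point is under control only down to the scale $1/\rho$. On the other hand, the kernel of a multiplier then lives on a correspondingly thin part of each large ball. The use of spectral cluster bounds for Riesz means is due to Sogge \cite{So}, and their derivation from dispersive estimates is well known \cite{COSY,KTZ}. The device of applying the Cauchy--Schwarz inequality with an additional weight, so as to pay for less than the volume of a ball, comes from the theory of sublaplacians \cite{He2,Ma}.

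For Theorem~\ref{thm:counter} we follow a wave packet that starts at rest in a narrow channel of $V_k$. It crosses the region near $x_1=0$, where the bend of the channel excites many transverse modes. These modes are reflected in the opposite channel with very different phases, and return spread over a wide area. The exponent $49/96=1/6+1/4+3/32$ adds up the contributions of the initial turning point, the widening of the channel and the dephasing. We use the exact solutions of the time-dependent oscillator of Lewis and Riesenfeld \cite{LeR} and Gaussian wave packets \cite{Ha}, combined as in the parabolic equation method of diffraction theory \cite{BB}.

\section{The general setting}

From now on $n\geq2$, and $V$ has degree at most $d$. For $E>0$ put
\[
\Omega_E=\{x:V(x)\leq E\},\qquad \rho_E(y)=\operatorname{dist}(y,\R^n\setminus\Omega_{2E}).
\]

\begin{assA}
There exists $E_0\geq0$ such that, for all $\theta\in(0,1)$,
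\[
|\Omega_E\cap B(y,r)|\leq C_\theta\,\rho_E(y)^{1-\theta}\,r^{n-1+\theta}
\]
whenever $E>E_0$, $y\in\Omega_E$ and $r\geq\rho_E(y)$.
\end{assA}

Roughly, $\Omega_E$ should have no more volume than a slab whose thickness is the local width $\rho_E(y)$.

\begin{thm}\label{thm:general}
Under Assumption (A), the conclusions of Theorem~\ref{thm:examples} hold. If $E_0=0$, the bounds depend on $V$ only through $d$ and the constants $C_\theta$.
\end{thm}

Write $\Kern_T$ for the integral kernel of an operator $T$. The theorem reduces to the following estimate, which is proved in the next two sections.

\begin{prp}\label{prp:l1}
Suppose that Assumption (A) holds, and let $s>n/2$. There exists $\epsilon>0$ such that, for all even $F$ supported in $[-2,2]$,
\[
\sup_{R>0}\sup_y\int|\Kern_{F(\sqrt H/R)}(x,y)|\,(1+R|x-y|)^{\epsilon}\,dx\leq C\|F\|_{W_2^s}.
\]
If $E_0=0$, then $C$ depends only on $n$, $d$, $s$ and the $C_\theta$.
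\end{prp}

We use two standard facts about nonnegative potentials. The heat kernel $p_t(x,y)$ of $H$ is nonnegative and dominated by that of $-\Delta$, and $\cos(t\sqrt H)$ has unit propagation speed.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The function $(1-\lambda^2)_+^\delta$ lies in $W_2^s$ for $s<\delta+1/2$. This gives \eqref{eq:riesz} for $\delta>(n-1)/2$.

For the converse we use transplantation, as in \cite{KST}. The operator $R^{-2}H$ is conjugate by a dilation to $-\Delta+R^{-2}V(\cdot/R)$, which tends to $-\Delta$ in the strong resolvent sense as $R\to\infty$. By Fatou's lemma, \eqref{eq:riesz} implies that $(1+\Delta)_+^\delta$ is bounded on $L^1$. Hence $\delta>(n-1)/2$.

Now let $\|F\|_{MW_2^s}\leq1$, and split $F$ smoothly into pieces $F_i$ supported in $[2^{i-1},2^{i+1}]$. Proposition~\ref{prp:l1}, applied to $F_i(\lambda)(1-e^{-r^2\lambda^2})$ with $R=2^i$, yields
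\[
\int_{|x-y|\geq r}|\Kern_{F(\sqrt H)(1-e^{-r^2H})}(x,y)|\,dx\lesssim\sum_{i\in\mathbb Z}\frac{\min\{1,(2^ir)^2\}}{(1+2^ir)^{\epsilon}}\lesssim1
\]
uniformly in $r$ and $y$. For an $L^2$-bounded operator and a semigroup with Gaussian bounds, this condition implies weak type $(1,1)$ \cite[Theorem~1]{DM}. Interpolation and duality give the $L^p$ bounds.
\end{proof}

\section{The local spectral measure}

Let $\mu_y$ be the measure on $[0,\infty)$ such that $e^{-2\lambda^2}d\mu_y(\lambda)$ is the spectral measure of $\sqrt H$ associated with the vector $p_1(\cdot,y)$. For rapidly decreasing $F$,
\[
\|\Kern_{F(\sqrt H)}(\cdot,y)\|_2^2=\int|F|^2\,d\mu_y .
\]
The first lemma is a known type of bound (cf.\ \cite{Ku}). We include a proof to make its uniformity apparent.

\begin{lem}\label{lem:decay}
For all $N>0$ and $\lambda>0$,
\[
\mu_y([0,\lambda])\leq C_{n,d,N}\,\lambda^n(1+V(y)/\lambda^2)^{-N}.
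\]
Moreover $\lambda_1=\inf\operatorname{spec}H$ is positive.
\end{lem}
\begin{proof}
We claim that
\begin{equation}\label{eq:survival}
(e^{-tH}1)(y)\leq C_{n,d,N}\Bigl(1+t\sup_{B(y,\sqrt t)}V\Bigr)^{-N}.
\end{equation}
By scaling, we may assume that $t=1$ and $M=\sup_{B(y,1)}V\geq1$.

The Carbery--Wright inequality \cite{CW} states that, for a Gaussian vector $X$ and a polynomial $P\geq0$ of degree at most $d$,
\[
\mathbb P\{P(X)\leq\alpha\,\mathbb EP(X)\}\leq C_d\,\alpha^{1/d}.
\]
Thus $\mathbb Ee^{-P(X)}\lesssim(\mathbb EP(X))^{-1/d}$.

Let $B_\tau$ be Brownian motion with generator $\Delta$, and let $N$ be an integer. If $|x-y|\leq M^{1/(2d)}$ and $1/(2N)\leq\tau\leq1/N$, then equivalence of norms on polynomials gives
\[
\mathbb EV(x+B_\tau)\gtrsim\sup_{B(x,1)}V\gtrsim M(1+|x-y|)^{-d}\gtrsim M^{1/2}.
\]
By Jensen's inequality in $\tau$, for such $x$,
\[
\mathbb E\exp\Bigl(-\int_0^{1/N}V(x+B_\tau)\,d\tau\Bigr)\lesssim M^{-1/(2d)}.
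\]
The Feynman--Kac formula and the Markov property now give
\[
(e^{-H}1)(y)\lesssim M^{-N/(2d)}+\mathbb P\Bigl\{\sup_{\tau\leq1}|B_\tau|>M^{1/(2d)}\Bigr\}.
\]
Since $N$ is arbitrary, \eqref{eq:survival} follows.

The first assertion is a consequence of $\mu_y([0,t^{-1/2}])\leq e\,p_t(y,y)\lesssim t^{-n/2}(e^{-tH/2}1)(y)$. For the second, note that $\inf_y\sup_{B(y,1)}V>0$. So for large $t$ the norm of $e^{-tH}$ on $L^\infty$, and hence on $L^2$, is less than $1$.
\end{proof}

\begin{lem}\label{lem:cluster}
Let $A,r\geq1$, and suppose that $V\leq A$ on $B(y,r)$. Then, for all $\lambda_0\geq0$,
\begin{equation}\label{eq:cluster}
\mu_y([\lambda_0,\lambda_0+1/r])\leq C_{n,d}\,A\,(1+\lambda_0)^{n+1}\,r^{-1}\log(2+r).
\end{equation}
\end{lem}
\begin{proof}
Multiplying $V$ by a cutoff, we obtain $\tilde V\geq0$ which equals $V$ on $B(y,r/2)$ and satisfies $|\partial^\alpha\tilde V|\lesssim_\alpha Ar^{-|\alpha|}$. A tilde will mark the objects associated with $\tilde V$.

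We use Fujiwara's theorem \cite{Fu}: if $W$ is real and $|\partial^\alpha W|\leq C_\alpha$ for $|\alpha|\geq2$, then
\[
\|e^{-it(-\Delta+W)}\|_{L^1\to L^\infty}\leq C|t|^{-n/2},\qquad 0<|t|\leq t_0,
\]
where $C$ and $t_0$ depend only on $n$ and the $C_\alpha$. It applies to $W=L^2\tilde V(L\,\cdot)$ with $L^2=r/A$. So the same bound holds for $e^{-it\tilde H}$ when $|t|\leq t_0r/A$.

Let $\tau=(1+\lambda_0)^{-2}$. Since $\|\tilde p_\tau(\cdot,y)\|_1\leq1$ and $n\geq2$, for these $t$ we have
\[
\Bigl|\int e^{-it\lambda^2}e^{-2\tau\lambda^2}\,d\tilde\mu_y(\lambda)\Bigr|\lesssim\min\{\tau^{-n/2},|t|^{-n/2}\}\lesssim\frac{(1+\lambda_0)^n}{1+|t|}.
\]
Let $I$ be an interval of length $A/r$. Majorize its indicator by a nonnegative function whose Fourier transform is $O(A/r)$ and supported in $|t|\leq t_0r/A$. This gives
\[
\tilde\mu_y\{\lambda\leq\lambda_0+1:\lambda^2\in I\}\lesssim A(1+\lambda_0)^nr^{-1}\log(2+r).
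\]
Adding $O(1+\lambda_0)$ such bounds, we obtain \eqref{eq:cluster} for $\tilde\mu_y$.

Finally take an even Schwartz function $\Psi_0\geq0$, at least $1$ on $[-1,1]$, with Fourier transform supported in $(-1/2,1/2)$. Put $\Psi(\lambda)=\sum_\pm\Psi_0(r(\lambda\pm\lambda_0))$. By finite propagation speed,
\[
\Kern_{\Psi(\sqrt H)}(\cdot,y)=\Kern_{\Psi(\sqrt{\tilde H})}(\cdot,y).
\]
Hence $\mu_y([\lambda_0,\lambda_0+1/r])\leq\int\Psi^2\,d\tilde\mu_y$, and we conclude by summing the bounds for $\tilde\mu_y$.
\end{proof}

\section{From $L^2$ to $L^1$}

\begin{proof}[Proof of Proposition~\ref{prp:l1}]
The operator $F(\sqrt H/R)$ vanishes unless $4R^2\geq\lambda_1$. For such $R$, the potential $R^{-2}V(\cdot/R)$ satisfies Assumption (A) with the same $C_\theta$ and with $M=4E_0/\lambda_1$ in place of $E_0$. It therefore suffices to treat $R=1$, assuming (A) for $E>M$, with bounds that depend only on $n,d,s,M$ and the $C_\theta$.

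Fix a real, even Schwartz function $\Phi$, with no zeros in $[-2,2]$ and with Fourier transform supported in $[-1,1]$. Take a Littlewood--Paley decomposition $F/\Phi^2=\sum_DG_D$, where $D=1,2,4,\dots$, the $G_D$ are even, and
\[
\operatorname{supp}\widehat{G_D}\subseteq[-D,D],\qquad\|G_D\|_2\lesssim D^{-s}\|F\|_{W_2^s}.
\]
Fix $y$, and let $k_D=\Kern_{(\Phi^2G_D)(\sqrt H)}(\cdot,y)$. This function is supported in the closed ball of radius $3D$ about $y$. So it is enough to prove that, for all $\theta\in(0,1)$,
\begin{equation}\label{eq:piece}
\|k_D\|_1\lesssim D^{n/2+2\theta}\|G_D\|_2 .
\end{equation}

Let $E=(1+M)D^\theta$. By Lemma~\ref{lem:decay}, $\|\Kern_{\Phi(\sqrt H)}(\cdot,x)\|_2\lesssim(1+V(x))^{-N}$ for all $N$. Also $\|G_D\|_\infty\lesssim D^{1/2}\|G_D\|_2$. Consequently
\[
|k_D(x)|\lesssim D^{1/2}\|G_D\|_2\,(1+V(x))^{-N}(1+V(y))^{-N}.
\]
For large $N$, this proves \eqref{eq:piece} when $y\notin\Omega_E$. It also disposes of the integral over $x\notin\Omega_E$.

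Suppose then that $y\in\Omega_E$, and let $r=\min\{\max\{\rho_E(y),1\},D\}$. For every interval $I$ of length $1/D$,
\[
\int_I\Phi^4\,d\mu_y\lesssim E\,r^{-1}\log(2+D).
\]
This follows from Lemma~\ref{lem:cluster} with $A=2E$ if $\rho_E(y)\geq1$, and from Lemma~\ref{lem:decay} otherwise. Partition $\R$ into such intervals. The Plancherel--P\'olya inequality gives $\sum_I\sup_I|G_D|^2\lesssim D\|G_D\|_2^2$, whence
\[
\|k_D\|_2^2\lesssim r^{-1}D^{1+\theta}\log(2+D)\,\|G_D\|_2^2 .
\]
On the other hand,
\[
|\Omega_E\cap B(y,3D)|\lesssim rD^{n-1+\theta},
\]
by Assumption (A) if $\rho_E(y)\leq D$, and trivially otherwise. The factors $r$ cancel in the Cauchy--Schwarz inequality, and \eqref{eq:piece} follows.
\end{proof}

\section{Potentials satisfying the assumption}

Theorem~\ref{thm:examples} is a consequence of Theorem~\ref{thm:general} and the next proposition.

\begin{prp}
Semi-elliptic potentials satisfy Assumption (A). Sums of squares of real polynomials of degree at most $2$ satisfy it with $E_0=0$ and with $C_\theta$ depending only on $n$ and $\theta$.
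\end{prp}
\begin{proof}
Let $V$ be semi-elliptic, with $m_1=\max_im_i$. For large $E$, the polynomials $E^{-1}V(E^{1/m_1}x_1,\dots,E^{1/m_n}x_n)$ have bounded coefficients, and exceed $1$ outside a fixed ball. Hence $\rho_E(y)\gtrsim E^{1/m_1}$ on $\Omega_E$, while $\Omega_E$ lies in a slab $|x_1|\lesssim E^{1/m_1}$. This proves the first statement.

Now let $V=|P|^2$, where $P$ is a vector of polynomials of degree at most $2$. After a multiplication by a constant and a rigid motion, we may assume that $E=1$, $y=0$ and $V(\rho e_1)=2$, where $\rho=\rho_1(0)$. Put
\[
Q(x)=\langle P(x)-P(0),P(\rho e_1)\rangle/\sqrt2 .
\]
Then $Q(0)=0$, $Q(\rho e_1)\geq\sqrt2-1$, and $|Q|\leq2$ on $\Omega_1$. Write
\[
Q(t,x')=\gamma t^2+\beta(x')t+\alpha(x').
\]
Then $|\gamma|\gtrsim\rho^{-2}$ or $|\beta(0)|\gtrsim\rho^{-1}$. Let $\ell(x')=|\{t:|Q(t,x')|\leq2\}|$. We always have $\ell\lesssim|\gamma|^{-1/2}$, which settles the first case.

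In the second case, consider the discriminant $\mathfrak d=\beta^2-4\alpha\gamma$. It has degree at most $2$ in $x'$, and $\mathfrak d(0)\gtrsim\rho^{-2}$. We claim that $\ell\lesssim|\mathfrak d|^{-1/2}$. If $|\mathfrak d|\leq16|\gamma|$, this follows from the previous bound. Otherwise the identity $(\partial_tQ)^2=\mathfrak d+4\gamma Q$ shows that $(\partial_tQ)^2\geq|\mathfrak d|/2$ wherever $|Q|\leq2$, which again gives the claim.

By the Remez inequality in several variables (see \cite{CW}), the proportion of a ball on which $|\mathfrak d|\leq\lambda\sup|\mathfrak d|$ is $O(\lambda^{1/2})$. Therefore
\[
|\Omega_1\cap B(0,r)|\lesssim r^\theta\int_{|x'|\leq r}|\mathfrak d(x')|^{-(1-\theta)/2}\,dx'\lesssim_\theta\rho^{1-\theta}r^{n-1+\theta}.\qedhere
\]
\end{proof}

\section{A forced oscillator}

The remaining sections contain the proof of Theorem~\ref{thm:counter}. Fix $\kappa\in(0,1/100)$ with $\delta+\kappa<49/96$, and set
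\[
m=32k,\qquad l=22k,\qquad\beta=l-m/2=6k .
\]
For a large parameter $R$, let
\[
x_1=Rs,\qquad x_2=R^{-m/2}\eta,\qquad\eps=R^{-m-2},\qquad a=R^\beta .
\]
This change of variables does not affect operator norms on $L^1$. In the new variables $R^{-2m-2}H=1+2\eps\cH$, where
\[
2\cH=-\eps\partial_s^2+K(s)-\eps^{-1},\qquad K(s)=-\partial_\eta^2+(s^m\eta-as^l)^2 .
\]
Note that $K(-s)=K(s)$. Let $T$ be a number within a factor $2$ of $\eps^{1/3+\kappa}$.

From now on, the constants in $\lesssim$, $\approx$ and $O$ may depend on $k$ and $\kappa$, and $o(1)$ refers to $R\to\infty$. We write $X\la Y$ if $X\lesssim R^CY$ with an \emph{absolute} exponent $C$. Each of the quantities
\begin{equation}\label{eq:small}
T,\quad 1/a,\quad T^3/\eps,\quad\eps/T^2,\quad\eps a^4,\quad\eps a^2/T
\end{equation}
is $\la R^{-ck}$, where $c>0$ depends only on $\kappa$. We fix $k$ so large that the finitely many quantities below that are $\la R^{-ck}$ are $o(1)$.

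We begin by solving the equation $i\partial_sv=\frac12K(s)v$ exactly.

\begin{lem}\label{lem:ode}
There are smooth real functions $w>0$, $\vartheta$, $Y_0$ on $\R$, independent of $R$, such that
\[
w''+s^{2m}w=w^{-3},\qquad\vartheta'=w^{-2},\qquad Y_0''+s^{2m}Y_0=s^{m+l}.
\]
For $s\geq1$ and all integers $r\geq0$, they satisfy $w\approx s^{-m/2}$ and
\[
w^{(r)}=O(s^{-m/2-r}),\quad Y_0^{(r)}=O(s^{l-m-r}),\quad\Bigl(\vartheta-\frac{s^{m+1}}{m+1}\Bigr)^{(r)}=O(s^{-m-1-r}).
\]
Moreover $Y_0'(0)\neq0$.
\end{lem}
\begin{proof}
Let $\nu=1/(2m+2)$. The equation $Z''+s^{2m}Z=0$ has a solution on $\R$ which for $s>0$ is a multiple of $\sqrt s\,H^{(1)}_\nu(s^{m+1}/(m+1))$. It has the termwise differentiable expansion
\[
Z\sim s^{-m/2}e^{is^{m+1}/(m+1)}\Bigl(1+\sum_{r\geq1}b_rs^{-r(m+1)}\Bigr),\qquad s\to+\infty .
\]
Then $\operatorname{Im}(\bar ZZ')=1$, and we define $w$ and $\vartheta$ by $Z=we^{i\vartheta}$.

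The equation for $Y_0$ has a formal solution $s^{l-m}(1+\sum_{r\geq1}b_r's^{-r(2m+2)})$. Truncate it at a high order and correct it by variation of constants from $+\infty$. The resulting solution does not depend on the order, since no nonzero solution of the homogeneous equation is $o(s^{-m/2})$. The correction and any given number of its derivatives decay as fast as we please when the order is large. This gives the bounds on $Y_0$.

The function $Z_0=\sqrt s\,J_{-\nu}(s^{m+1}/(m+1))$ solves the homogeneous equation, with $Z_0(0)>0$ and $Z_0'(0)=0$. Let $\chi\in C_c^\infty$ equal $1$ near $0$, and let $\chi_L=\chi(\cdot/L)$. Integration by parts gives
\[
\int_0^\infty s^{m+l}Z_0\chi_L\,ds=-Y_0'(0)Z_0(0)+\int_0^\infty Y_0\,(2Z_0'\chi_L'+Z_0\chi_L'')\,ds .
\]
As $L\to\infty$, the last integral tends to $0$ by nonstationary phase. The left side tends to a positive multiple of Weber's integral \cite[\S13.24]{Wa}
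\[
\int_0^\infty r^{\mu-1}J_{-\nu}(r)\,dr=\frac{2^{\mu-1}\,\Gamma((\mu-\nu)/2)}{\Gamma(1-(\mu+\nu)/2)},\qquad\mu=1+\frac{l+1/2}{m+1}.
\]
Here the integral is a limit of smooth truncations. That limit is holomorphic in $\operatorname{Re}\mu>\nu$, by integration by parts, so the formula extends from the strip of convergence. As $\mu+\nu<2$, the value is nonzero.
\end{proof}

Let $h_j$ be the normalized Hermite functions and $N_j=2j+1$. Put $Y=aY_0$ and
\[
z=\frac{\eta-Y}{w},\qquad\Phi_j=w^{-1/2}h_j(z),\qquad q=\tfrac12ww'z^2+Y'wz+A(s),
\]
where $2A'=(Y')^2-(s^mY-as^l)^2$ and $A(+\infty)=0$. Partial derivatives always refer to the variables $(s,\eta)$. We have $q_\eta=w'z+Y'=-wz_s$, and therefore
\[
B:=2q_s+q_\eta^2=ww''z^2+2Y''wz+2A'-(Y')^2 .
\]
The equations of Lemma~\ref{lem:ode} and $-h_j''+z^2h_j=N_jh_j$ then give
\begin{equation}\label{eq:identities}
2\partial_s\Phi_j+2q_\eta\partial_\eta\Phi_j+q_{\eta\eta}\Phi_j=0,\qquad(K+B)\Phi_j=N_jw^{-2}\Phi_j .
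\end{equation}
Equivalently, the functions
\[
v_j=e^{iq-iN_j\vartheta/2}\,\Phi_j
\]
solve $i\partial_sv=\frac12Kv$. For each $s$ they form an orthonormal basis of $L^2(d\eta)$. The function $v^*(s,\eta)=\overline{v_0(-s,\eta)}$ is another solution.

\begin{lem}\label{lem:modes}
There are constants $\alpha\neq0$ and $c_0,C_0>0$ with the following property. For each large $a_0$ there is a unit vector $(c_j)\in\ell^2(J)$, where
\[
J=\{j:|N_j-\alpha^2a_0^2|\leq C_0a_0\},
\]
such that, whenever $|a-a_0|\leq c_0$, there is $\gamma\in\R$ for which
\[
\Bigl\|v^*(s,\cdot)-e^{i\gamma}\sum_{j\in J}c_jv_j(s,\cdot)\Bigr\|_{2}\leq\frac1{10}\qquad\text{for all }s.
\]
\end{lem}
\begin{proof}
The coefficients $\langle v^*,v_j\rangle$ do not depend on $s$. Evaluating at $s=0$, we find that they equal
\[
e^{-2iA(0)}\,e^{i(j+1)\vartheta(0)}\,\langle e^{-i\alpha az}g,h_j\rangle,
\]
where $\alpha=2Y_0'(0)w(0)\neq0$ and $g=e^{-iw(0)w'(0)z^2}h_0$. We have
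\[
\|(-\partial_z^2+z^2-\alpha^2a_0^2)(e^{-i\alpha a_0z}g)\|_2\lesssim a_0 .
\]
So, for $a=a_0$, the coefficients outside $J$ have norm $O(1/C_0)$. Discard them and normalize. It remains to observe that $\|(e^{-i\alpha az}-e^{-i\alpha a_0z})g\|_2\lesssim|a-a_0|$.
\end{proof}

Henceforth $|a-a_0|\leq c_0$, and $T$ is chosen to depend on $a_0$ only. All estimates are uniform in this range of $R$. The precise value of $R$ will be selected in Lemma~\ref{lem:l4}.

\section{Wave packets in a channel}

Fix an even cutoff $0\leq\chi\leq1$, supported in $[-1/4,1/4]$ and equal to $1$ near $0$. Let
\[
b(x)=T^{-1/2}h_0(x/T)\chi(x),\qquad P_t[v](s,\eta)=b(s-t)\,e^{is/\eps}\,v(s,\eta).
\]
Thus $\|b\|_2=1+o(1)$. From the equation for $v^*$,
\[
(\cH-i\partial_t)P_t[v^*]=-\tfrac\eps2\,e^{is/\eps}\,\partial_s^2\bigl(b(s-t)v^*\bigr).
\]
For $|t|\leq2$, the right side has $L^2$ norm $\lesssim\eps(T^{-1}+a^2)^2=o(1)$. By Duhamel's formula,
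\begin{equation}\label{eq:passage}
e^{-4i\cH}P_{-2}[v^*]=P_2[v^*]+o(1).
\end{equation}
Here and below, an error $o(1)$ in an identity between functions is measured in $L^2$.

We now follow the modes $j\in J\cup\{0\}$ along the channel $s\geq1$. Define
\[
S_j=(\eps N_j)^{-1/m},\qquad\tau_j=t_-S_j,\qquad\Theta_j=t_+S_j/\eps,\qquad t_\pm=\int_0^1(1-s^m)^{\pm1/2}\,ds .
\]
These are the turning point, the time needed to reach it, and the phase gained on the way. Note that $S_j\to\infty$ and $S_j\leq R^2$. Let
\[
\cL_j=-\eps\partial_\sigma^2+N_jw(\sigma)^{-2}-\eps^{-1}-2i\partial_t .
\]

\begin{lem}\label{lem:packet}
For $j\in J\cup\{0\}$ there are smooth functions $\phi_j(t,\sigma)$, defined for $|t|\leq\tau_j-2$ and supported in $3/2\leq\sigma\leq2S_j$, with the following properties, uniformly in $j$ and $t$.
\begin{enumerate}
\item[(a)] $\|\cL_j\phi_j\|_2\la T^3/\eps+\eps a^4+\eps a^2/T$.
\item[(b)] $\|(\eps\partial_\sigma)^r\phi_j\|_2\la1$ for $r\leq2$, and
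\[
\|(\eps N_j\sigma^m+\eps/T)^{-1}(\eps^2\partial_\sigma^2\phi_j+\phi_j)\|_2\la1.
\]
\item[(c)] $\phi_j(-t,\sigma)=-i\,\overline{\phi_j(t,\sigma)}$. Moreover $\phi_j(0,\cdot)$ is supported in $|\sigma-S_j|\leq1$ and has $L^1$ norm $\la(\eps/T)^{1/2}$.
\item[(d)] For $2\leq t\leq6$,
\[
e^{i\Theta_j}\phi_j(t-\tau_j,\sigma)=b(\sigma-t)\,e^{i\sigma/\eps-iN_j\vartheta(\sigma)/2}+o(1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
Write $N=N_j\lesssim a^2$ and $U(\sigma)=\eps N\sigma^m=(\sigma/S_j)^m$. Let $\xi(t)$ solve $\ddot\xi=-U'(\xi)/2$ with $\xi(0)=S_j$ and $\dot\xi(0)=0$, and put $p=\dot\xi$. Then $p^2+U(\xi)=1$ and $\xi(\pm\tau_j)=0$. In particular,
\begin{equation}\label{eq:free}
\xi(t-\tau_j)=t+O(\eps N),\qquad p(t-\tau_j)=1+O(\eps N)\qquad(0\leq t\leq6).
\end{equation}

The linearized equation $\ddot Q=-U''(\xi)Q/2$ has the odd solution $p$, and an even solution $\tilde p$ with $p\dot{\tilde p}-\tilde p\dot p=1$. By scaling, $|\tilde p|\lesssim S_j$ and $|\dot{\tilde p}|\lesssim1$ for $|t|\leq\tau_j$. Take $Q=p+i\eps T^{-2}\tilde p$, with $\arg Q(0)=\pi/2$. Since $\operatorname{Im}(\bar Q\dot Q)=\eps/T^2$, for $|t|\leq\tau_j-2$ we have
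\begin{equation}\label{eq:Q}
\eps/T^2\lesssim|Q|\lesssim1,\quad T|\dot Q|\lesssim\eps N\xi^m+\eps/T\lesssim1,\quad\eps|\dot Q/Q|\leq T^2|\dot Q|^2 .
\end{equation}
Consider the Gaussian packet
\[
\phi=\frac{\pi^{-1/4}}{(TQ)^{1/2}}\exp\Bigl\{\frac i\eps\Bigl(\int_0^tp^2+p\,(\sigma-\xi)+\frac{\dot Q}{2Q}(\sigma-\xi)^2\Bigr)\Bigr\}.
\]
Its modulus is $(T|Q|)^{-1/2}h_0(\zeta)$, where $\zeta=(\sigma-\xi)/(T|Q|)$. Let $\cL=-\eps\partial_\sigma^2+(U-1)/\eps-2i\partial_t$. Direct differentiation gives
\[
\cL\phi=\eps^{-1}(U-U_2)\phi,
\]
where $U_2$ is the quadratic Taylor polynomial of $U$ at $\xi$. Define
\[
g(\sigma)=\frac N2\Bigl(\frac{\sigma^{m+1}}{m+1}-\vartheta(\sigma)\Bigr),\qquad\phi_j=\chi(\zeta/R)\,e^{ipg}\,\phi .
\]
On the support of $\phi_j$ we have $|\zeta|\leq R$ and $|\sigma-\xi|\la T$. Terms in which the cutoff is differentiated decay faster than any power of $R$, and will be ignored. Property (c) follows from $Q(-t)=-\overline{Q(t)}$ and $|Q(0)|\la\eps/T^2$.

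Put $\varpi=(\dot Q/Q)(\sigma-\xi)$, so that $-i\eps\partial_\sigma\phi=(p+\varpi)\phi$. On the support of $\phi_j$, by \eqref{eq:Q} and Lemma~\ref{lem:ode},
\[
|1-p^2|+|\dot p|+|\varpi|+\eps|\partial_\sigma\varpi|\la\eps N\sigma^m+\eps/T,\qquad g^{(r)}=O(N\sigma^{-m}).
\]
This implies (b). Since $\cL_j=\cL-2g'$, we also have
\[
e^{-ipg}\cL_j(e^{ipg}\phi)=\cL\phi+\bigl(2g'(p^2-1+p\varpi)+2\dot pg+\eps p^2(g')^2-i\eps pg''\bigr)\phi .
\]
As $U'''=O(1)$ on $[0,2S_j]$, this gives (a).

For (d), let $\Sigma(\sigma)=\int_0^\sigma\sqrt{1-U}$. At the times in question,
\[
\int_0^tp^2=\Sigma(\xi)-\eps\Theta_j,\qquad p=\Sigma'(\xi),\qquad\frac{\dot Q}{Q}=\Sigma''(\xi)+\frac{i\eps}{T^2pQ},
\]
and $Q=1+o(1)$. So the exponent in $\phi$ is
\[
i\Sigma(\sigma)/\eps-i\Theta_j-\frac{(\sigma-\xi)^2}{2T^2pQ}+O(|\sigma-\xi|^3/\eps).
\]
Moreover, for bounded $\sigma$,
\[
\Sigma(\sigma)/\eps+pg(\sigma)=\sigma/\eps-N\vartheta(\sigma)/2+O(\eps N^2).
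\]
Now (d) follows from \eqref{eq:free} and the smallness of the quantities \eqref{eq:small}.
\end{proof}

Let $J_*$ be either $\{0\}$ or $J$, and let $N_*=1$ or $N_*=a^2$ accordingly. Put $S_*=\max_{j\in J_*}S_j$ and
\[
\cD=\{(s,\eta):1\leq s\leq3S_*,\ |z|\leq R\sqrt{N_*}\},\qquad\chi_*=\chi\bigl(z/(R\sqrt{N_*})\bigr).
\]
With $M=as^\beta$, Lemma~\ref{lem:ode} shows that on $\cD$
\begin{equation}\label{eq:q}
|z|+|z_s|+|z_{ss}|\la M,\qquad|q|+|q_s|+|q_{ss}|+q_\eta^2+|B|\la M^2s^{-m}\leq a^2 .
\end{equation}
We use on $\cD$ the curvilinear coordinate
\[
\sigma=s+\eps q(s,\eta).
\]
We have $\sigma-s=o(1)$, and the derivative of $\sigma$ in $s$ at fixed $z$ is $1+\eps(q_s+q_\eta^2)=1+o(1)$. Hence $(\sigma,z)$ are coordinates on $\cD$, and $w^{-1}ds\,d\eta=(1+o(1))\,d\sigma\,dz$. Integrating first in $z$, we obtain for arbitrary $\psi_j$ and $r\leq2$
\begin{equation}\label{eq:orth}
\Bigl\|w^{-1/2}\sum_{j\in J_*}\psi_j(\sigma)h_j^{(r)}(z)\Bigr\|_{L^2(\cD)}\lesssim N_*^{r/2}\Bigl(\sum_j\|\psi_j\|_2^2\Bigr)^{1/2}.
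\end{equation}

\begin{prp}\label{prp:channel}
Let $(c_j)$ be a unit vector in $\ell^2(J_*)$. For $2\leq t\leq2\min_{j\in J_*}\tau_j-2$, let
\[
u(t)=\chi_*\sum_{j\in J_*}c_je^{i\Theta_j}\phi_j(t-\tau_j,\sigma)\,\Phi_j
\]
on $\cD$, and $u(t)=0$ elsewhere. Then, uniformly in $t$,
\[
e^{-i(t-2)\cH}P_2\Bigl[\sum_jc_jv_j\Bigr]=u(t)+o(1).
\]
\end{prp}
\begin{proof}
The function $u(t)$ is smooth and compactly supported. Where $\chi_*\neq1$, the $h_j(z)$ and their derivatives are $O(e^{-cz^2})$, and $|z|\gtrsim R$. So the terms containing $1-\chi_*$ or derivatives of $\chi_*$ are negligible.

Consider first $t=2$. By Lemma~\ref{lem:packet}(d) and \eqref{eq:orth},
\[
u(2)=\chi_*\,b(\sigma-2)\,e^{is/\eps+iq}\sum_jc_je^{-iN_j\vartheta(\sigma)/2}\Phi_j+o(1).
\]
Here $|\sigma-s|\la\eps a^2$. Replacing $\vartheta(\sigma)$ by $\vartheta(s)$ causes an error $\la\eps a^4$: expand $e^{iN_j(\vartheta(\sigma)-\vartheta(s))/2}$ in a power series, and apply \eqref{eq:orth} to each term. Replacing next $b(\sigma-2)$ by $b(s-2)$ causes an error $\la\eps a^2/T$. This proves the claim for $t=2$.

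The time interval has length $\la1$. By Duhamel's formula, it remains to show that $\|(\cH-i\partial_t)u\|_2\la R^{-ck}$. For any $\phi(t,\sigma)$, with primes denoting $\partial_\sigma$, the chain rule and \eqref{eq:identities} give the exact identity
\begin{align*}
2(\cH-i\partial_t)(\phi\,\Phi_j)={}&(\cL_j\phi)\Phi_j+N_j\bigl(w(s)^{-2}-w(\sigma)^{-2}\bigr)\phi\,\Phi_j\\
&-(\eps^2\phi''+\phi)B\Phi_j-\eps^3\phi''q_s^2\Phi_j\\
&-\eps^2\phi'(q_{ss}\Phi_j+2q_s\partial_s\Phi_j)-\eps\phi\,\partial_s^2\Phi_j .
\end{align*}
By \eqref{eq:q}, the first two $s$-derivatives of $\Phi_j$ are combinations of the $w^{-1/2}h_j^{(r)}(z)$, with $r$ at most the order of the derivative. The coefficients are $\la M^r$ and independent of $j$.

We sum each of the six terms over $j$, estimate the factors independent of $j$ pointwise by \eqref{eq:q}, and apply \eqref{eq:orth} and Lemma~\ref{lem:packet}(a),(b). With $M_*=aS_*^\beta$, and since $3\beta<m$, the resulting bounds in the sense of $\la$ are, in order,
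\[
R^{-ck},\quad\eps N_*M_*^2,\quad\eps N_*M_*^2+\eps a^2/T,\quad\eps a^4,\quad\eps a^4,\quad\eps N_*M_*^2 .
\]
Finally $S_*^{2\beta}\approx(\eps N_*)^{-3/8}$, so
\[
\eps N_*M_*^2\approx a^2(\eps N_*)^{5/8}\leq R^{12k}\,R^{-20k\cdot5/8}=R^{-k/2}.\qedhere
\]
\end{proof}

\section{Failure of the Euclidean index}

We first construct the initial datum. Apply Proposition~\ref{prp:channel} with $J_*=\{0\}$ and coefficient $1$, and let $f_0=u(\tau_0)$. Since $w\approx\eps^{1/2}$ near $S_0$, Lemma~\ref{lem:packet}(c) shows that the function $f(s,\eta)=\overline{f_0(-s,\eta)}$ satisfies
\begin{equation}\label{eq:f}
\|f\|_1\la\eps^{3/4}T^{-1/2},\qquad\|f\|_2=1+o(1).
\end{equation}
The antiunitary map $u\mapsto\overline{u(-s,\eta)}$ commutes with $\cH$ and takes $P_2[v_0]$ to $P_{-2}[v^*]$. Hence
\[
\psi(t)=e^{-i(t+\tau_0)\cH}f
\]
satisfies $\psi(-2)=P_{-2}[v^*]+o(1)$. By \eqref{eq:passage}, $\psi(2)=P_2[v^*]+o(1)$.

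From now on $J_*=J$, and $(c_j)$ is given by Lemma~\ref{lem:modes}. Let $\tau=\min_{j\in J}\tau_j$. For $j\in J$ we have $\tau_j-\tau=O(\tau/a)=o(1)$. Let $\mathbf 1$ denote the indicator of the part of $\cD$ where $7/2\leq\sigma\leq9/2$, and define, for $t\in\R$,
\[
G(t)=\mathbf 1\,\chi_*\sum_{j\in J}c_je^{2i\Theta_j}\,b(\sigma+t-2\tau_j)\,e^{-i\sigma/\eps+iN_j\vartheta(\sigma)/2}\,\Phi_j .
\]
This vanishes unless $2\tau-5\leq t\leq2\tau-3$, and $\int\|G(t)\|_2^2\,dt=1+o(1)$. For $t$ in that interval, Lemma~\ref{lem:modes}, Proposition~\ref{prp:channel}, Lemma~\ref{lem:packet}(c),(d) and \eqref{eq:orth} give
\[
\|\mathbf 1\psi(t)+ie^{i\gamma}G(t)\|_2\leq1/10+o(1).
\]
Therefore
\begin{equation}\label{eq:pairing}
\Bigl|\int\langle\psi(t),G(t)\rangle\,dt\Bigr|\geq\frac12 .
\end{equation}

By Fourier inversion, $G(t)=(2\pi)^{-1}\int\hat b(\mu)e^{i\mu t}G_\mu\,d\mu$, where
\begin{gather*}
G_\mu=\mathbf 1\,\chi_*\,e^{i\mu\sigma-i\sigma/\eps}\sum_{j\in J}c_j\,e^{i\Lambda N_j^{-1/m}}e^{iN_j\vartheta(\sigma)/2}\,\Phi_j,\\
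\Lambda=2\eps^{-1/m}(t_+/\eps-t_-\mu).
\end{gather*}
The next lemma expresses the dephasing of the modes.

\begin{lem}\label{lem:l4}
For each large $a_0$ there exists $R$ with $|R^\beta-a_0|\leq c_0$ such that
\[
\int|\hat b(\mu)|^2\,\|G_\mu\|_4^4\,d\mu\lesssim a^{-1}(\log a)^4 .
\]
\end{lem}
\begin{proof}
We have $|\hat b(\mu)|\lesssim_rT^{1/2}(1+T|\mu|)^{-r}$ for all $r$, and $b$ does not depend on $R$ in the given range. So the part $|\mu|>T^{-2}$ is negligible, and it suffices to bound the average of $\|G_\mu\|_4^4$ over $R$ for fixed $|\mu|\leq T^{-2}$.

As $R$ varies, $\Lambda$ runs through an interval of length $\Lambda_*\approx\eps^{-1-1/m}/a$, with derivative of constant order of magnitude. Put $\varphi(N)=N^{-1/m}$. Passing to the coordinates $(\sigma,z)$ and fixing $\sigma$, we must bound the mean over this interval of
\[
\int\Bigl|\sum_{j\in J}c_j'\,e^{i\Lambda\varphi(N_j)}h_j(z)\Bigr|^4dz,
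\]
where the $c_j'=c_je^{iN_j\vartheta(\sigma)/2}$ do not depend on $R$.

Majorize the indicator of the interval by a function with Fourier transform supported in $[-1/\Lambda_*,1/\Lambda_*]$, and expand the fourth power. Only the quadruples with
\begin{equation}\label{eq:quadruples}
|\varphi(N_{j_1})+\varphi(N_{j_2})-\varphi(N_{j_3})-\varphi(N_{j_4})|\leq1/\Lambda_*
\end{equation}
contribute. We claim that each pair $(j_1,j_2)$ occurs in $O(1)$ of them.

On the interval $|N-\alpha^2a_0^2|\leq C_0a_0$ we have $\varphi''\approx a^{-4-2/m}$ and $|\varphi'|\approx a^2\varphi''$. Also $1/\Lambda_*\lesssim\varphi''$, because $\eps a^5\leq1$. So Taylor's formula and \eqref{eq:quadruples} force
\[
N_{j_1}+N_{j_2}-N_{j_3}-N_{j_4}=O(1).
\]
Fix the value $2\bar N$ of $N_{j_3}+N_{j_4}$. The function $x\mapsto\varphi(\bar N+x)+\varphi(\bar N-x)$ increases by $\gtrsim a^{-4-2/m}$ over each unit step in $x\geq0$. This leaves $O(1)$ choices for $(j_3,j_4)$, and proves the claim.

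By Schur's test and Minkowski's inequality, the mean is therefore
\[
\lesssim\int\Bigl(\sum_j|c_j|^2h_j(z)^2\Bigr)^2dz\leq\max_{j\in J}\|h_j\|_4^4 .
\]
We conclude by the classical bound $\|h_j\|_4\lesssim j^{-1/8}\log j$ \cite[\S1.5]{Th}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that \eqref{eq:riesz} holds for $V_k$, and take $R$ as in Lemma~\ref{lem:l4}. Let $\Xi\in C_c^\infty(\R)$ equal $1$ on $[-5,-3]$, and put
\[
\psi_\mu=\int\Xi(t-2\tau)\,e^{-i\mu t}\,\psi(t)\,dt=e^{i\tau_0\mu}F(\cH+\mu)f,
\]
where $F(x)=e^{-i(\tau_0+2\tau)x}\,\hat\Xi(x)$. By \eqref{eq:pairing} and Plancherel's theorem,
\begin{equation}\label{eq:final}
\int|\hat b(\mu)|\,|\langle\psi_\mu,G_\mu\rangle|\,d\mu\gtrsim1,\qquad\int\|\psi_\mu\|_2^2\,d\mu\lesssim1 .
\end{equation}

We bound $\psi_\mu$ in $L^1$ by subordination to Riesz means. Since $0<\delta<1$,
\[
F(x)=c_\delta\int(y-x)_+^\delta\,F_\delta(y)\,dy,\qquad F_\delta(y)=\int_y^\infty(x-y)^{-\delta}F''(x)\,dx .
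\]
We have $\tau_0+2\tau\la1$. Integrating by parts twice away from $x=y$, we get $|F_\delta(y)|\la(1+|y|)^{-\delta-2}$. As $1+2\eps\cH$ is a positive multiple of $H$, \eqref{eq:riesz} gives
\[
\|(y-\mu-\cH)_+^\delta\|_{L^1\to L^1}\lesssim(\eps^{-1}+|y|+|\mu|)^\delta .
\]
Hence, by \eqref{eq:f},
\begin{equation}\label{eq:l1psi}
\int|\hat b(\mu)|\,\|\psi_\mu\|_1\,d\mu\la\eps^{-\delta}T^{-1/2}\|f\|_1\la\eps^{3/4-\delta}T^{-1}.
\end{equation}

Now split $G_\mu$ according to whether $|G_\mu|$ exceeds $Ra^{-1/2}$. The part where it does has squared $L^2$ norm at most $R^{-2}a\|G_\mu\|_4^4$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:l4}, it contributes $O(R^{-1}(\log a)^2)=o(1)$ to the first integral in \eqref{eq:final}. For the other part we use \eqref{eq:l1psi}, and obtain
\[
1\la a^{-1/2}\,\eps^{3/4-\delta}\,T^{-1}\la\eps^{\frac3{32}+\frac34-\frac13-\kappa-\delta}=\eps^{\frac{49}{96}-\kappa-\delta}.
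\]
The last exponent is positive and independent of $k$, and $\eps\leq R^{-32k}$. For $k$ large this is a contradiction as $R\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} V.~M. Babi\v c and V.~S. Buldyrev, \emph{Short-wavelength diffraction theory}, Springer, 1991.

\bibitem{CW} A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

\bibitem{CHS} P.~Chen, W.~Hebisch, and A.~Sikora, \emph{Bochner--Riesz profile of anharmonic oscillator $\mathcal L=-d^2/dx^2+|x|$}, J. Funct. Anal. \textbf{271} (2016), 3186--3241.

\bibitem{COSY} P.~Chen, E.~M. Ouhabaz, A.~Sikora, and L.~Yan, \emph{Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means}, J. Anal. Math. \textbf{129} (2016), 219--283.

\bibitem{DM} X.~T. Duong and A.~McIntosh, \emph{Singular integral operators with non-smooth kernels on irregular domains}, Rev. Mat. Iberoamericana \textbf{15} (1999), 233--265.

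\bibitem{DOS} X.~T. Duong, E.~M. Ouhabaz, and A.~Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

\bibitem{Fu} D.~Fujiwara, \emph{Remarks on convergence of the Feynman path integrals}, Duke Math. J. \textbf{47} (1980), 559--600.

\bibitem{Ha} G.~A. Hagedorn, \emph{Semiclassical quantum mechanics. I}, Comm. Math. Phys. \textbf{71} (1980), 77--93.

\bibitem{He1} W.~Hebisch, \emph{A multiplier theorem for Schr\"odinger operators}, Colloq. Math. \textbf{60/61} (1990), 659--664.

\bibitem{He2} W.~Hebisch, \emph{Multiplier theorem on generalized Heisenberg groups}, Colloq. Math. \textbf{65} (1993), 231--239.

\bibitem{HJ1} A.~Hulanicki and J.~W. Jenkins, \emph{Almost everywhere summability on nilmanifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983), 703--715.

\bibitem{HJ2} A.~Hulanicki and J.~W. Jenkins, \emph{Nilpotent Lie groups and summability of eigenfunction expansions of Schr\"odinger operators}, Studia Math. \textbf{80} (1984), 235--244.

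\bibitem{KST} C.~E. Kenig, R.~J. Stanton, and P.~A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. \textbf{46} (1982), 28--44.

\bibitem{KTZ} H.~Koch, D.~Tataru, and M.~Zworski, \emph{Semiclassical $L^p$ estimates}, Ann. Henri Poincar\'e \textbf{8} (2007), 885--916.

\bibitem{Ku} K.~Kurata, \emph{An estimate on the heat kernel of magnetic Schr\"odinger operators and uniformly elliptic operators with non-negative potentials}, J. London Math. Soc. (2) \textbf{62} (2000), 885--903.

\bibitem{LR} S.~Lee and J.~Ryu, \emph{Bochner--Riesz means for the Hermite and special Hermite expansions}, Adv. Math. \textbf{400} (2022), 108260.

\bibitem{LeR} H.~R. Lewis and W.~B. Riesenfeld, \emph{An exact quantum theory of the time-dependent harmonic oscillator and of a charged particle in a time-dependent electromagnetic field}, J. Math. Phys. \textbf{10} (1969), 1458--1473.

\bibitem{Ma} A.~Martini, \emph{Spectral multipliers on Heisenberg--Reiter and related groups}, Ann. Mat. Pura Appl. (4) \textbf{194} (2015), 1135--1155.

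\bibitem{SST} H.~Sharma, A.~Sikora, and S.~Thangavelu, \emph{Bochner--Riesz means for Laguerre expansions}, arXiv:2611.01221.

\bibitem{Si} B.~Simon, \emph{Some quantum operators with discrete spectrum but classically continuous spectrum}, Ann. Physics \textbf{146} (1983), 209--220.

\bibitem{So} C.~D. Sogge, \emph{On the convergence of Riesz means on compact manifolds}, Ann. of Math. (2) \textbf{126} (1987), 439--447.

\bibitem{Th} S.~Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Princeton University Press, 1993.

\bibitem{Wa} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
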